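\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{{\bf Supersymmetric Harry Dym Hierarchies for Arbitrary $N$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

We construct two families of $O(N)$ invariant, $N$-extended supersymmetric
Harry Dym hierarchies, with no upper bound on $N$. Each hierarchy consists of
local commuting flows of one superfield. It has a Lax representation and
infinitely many local conserved charges, and it is Hamiltonian with respect to
the centerless superconformal algebra. The two families begin with the
bi-Hamiltonian $N=1$ equation and the coupled $N=2$ hierarchy of Brunelli, Das
and Popowicz. For larger $N$ the superfield obeys a quadratic supersymmetric
constraint, which we solve. In the second family this constraint is still
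empty at $N=3$, and we obtain an unconstrained bi-Hamiltonian $N=3$ equation.
We give the first flow of each family in closed form for all $N$, and we
compute the bosonic limit of the second one.

\section{Introduction:}

Integrable models become scarce as the number $N$ of supersymmetries grows.
The Korteweg-de Vries (KdV) equation has integrable extensions with $N=1$
\cite{n1}, $N=2$ \cite{n2}, $N=3$ \cite{kpp} and $N=4$ \cite{n4}. These are
Hamiltonian flows on centrally extended superconformal algebras. The algebra
$K(1|N)$ of contact vector fields has no nontrivial central extension for
$N>4$ \cite{kac}, so this route goes no further.

The Harry Dym (HD) equation is in a different position, because one of its
Hamiltonian structures is the Virasoro algebra without central charge.
Brunelli, Das and Popowicz \cite{bdp} found two nontrivial $N=1$ and two
nontrivial $N=2$ extensions of it. They also described the susy-B extensions,
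which exist for any $N$ and amount to substituting a superfield into the
bosonic equation. The bosonic limits of their $N=2$ systems were identified in
\cite{sakovich}. Reciprocal transformations to supersymmetric KdV equations
were found in \cite{lpt} for $N=1$ and in \cite{tl} for $N=2$, and a third
$N=2$ hierarchy was added in \cite{tpl}. Linear problems for the related $N=1$
and $N=2$ Hunter-Zheng equations were given in \cite{lenells}. To our
knowledge, no nontrivial HD hierarchy with $N>2$ has been published.

Here we extend two of the systems of \cite{bdp} to every $N$. We take a
superfield supported on a submanifold of dimension $(1|0)$ or $(1|2)$ in
superspace, and let this submanifold move by an integrable flow. Several
ingredients are borrowed. Nilpotent superfields are a standard description of
broken supersymmetry \cite{va}, and our condition on the submanifold is the
superembedding condition \cite{sorokin}. In the bosonic case the motion is the
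KdV flow of centro-affine curves \cite{pinkall}. Momentum maps supported on
submanifolds appear in \cite{hm}, and the orthosymplectic geometry of
superspace is described in \cite{md}. Our Lax operators are of constrained KP
type \cite{os}, and terms of the same kind occur in the $N=2$ Lax operators of
\cite{kpp}. What is new is that these ingredients give local HD hierarchies
with $N$ supersymmetries for all $N$, together with their Hamiltonian
structure and explicit superfield equations.

Section 2 recalls the known systems that we extend. Section 3 states the
result and solves the constraint. In section 4 we set up a reciprocal
transformation, and in section 5 we use it to construct the flows and prove
their integrability. The first flows are computed in section 6. Section 7
treats $N=1,2,3$ and the bosonic limit, and section 8 contains our
conclusions.

\section{The Harry Dym Hierarchy and Its Known Extensions:}

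The HD equation
\begin{equation}
w_t=(w^{-1/2})_{xxx}\label{hd}
\end{equation}
has the Lax operator $w^{-1}\partial^2$, and it is bi-Hamiltonian with respect
to $\partial^3$ and $w\partial+\partial w$. Its first $N=1$ extension in
\cite{bdp} is an equation for a fermionic superfield,
\begin{equation}
W_t=D\partial^2\left(2(DW)^{-1/2}-3WW_x(DW)^{-5/2}\right).\label{shd1}
\end{equation}
It is bi-Hamiltonian with respect to $D\partial^2$ and
$\frac12[W\partial+2\partial W+(DW)D]$. Finding a Lax operator whose
fractional powers generate it was left open in \cite{bdp}.

The $N=2$ hierarchy with a coupled bosonic limit is the fourth case of
\cite{bdp}. If we call its bosonic superfield $W^2$ and absorb powers of $i$
in the times, it reads
\begin{equation}
\widetilde L=W^{-1}D_1D_2,\qquad
\partial_{t_n}\widetilde L=\left[(\widetilde R\widetilde L^n)_{\geq2},
\widetilde L\right].\label{shd2}
\end{equation}
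Here $\widetilde R=W^{-1}\partial+\cdots$ satisfies
$\widetilde R^2=-\widetilde L^2$. The projection keeps the differential part
and removes from it the terms in $1,D_1,D_2,\partial$. The first flow is
$W_{t_1}=-\frac12\partial D_1D_2W^{-1}$, and the second flow contains the HD
equation.

\section{The $N$-Extended Harry Dym Equations:}

Let $z=(x,\theta_1,\dots,\theta_N)$, $\partial=\partial_x$ and
$D_a=\partial_{\theta_a}+\theta_a\partial$. We write $dz=dx\,d^N\theta$, with
$\int d^N\theta\;\theta_N\cdots\theta_1=1$. Repeated indices are summed.
Fields, and the coordinates of points, take values in a real Grassmann
algebra. The body of a quantity is what remains when all nilpotent terms are
dropped, and inequalities refer to bodies. All constructions are local in $x$,
and total derivatives are dropped under integrals.

Let $W$ be a superfield with the parity of $N$, transforming as a pseudoscalar
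under $O(N)$. Its derivatives form the antisymmetric tensors
\begin{equation}
W_{a_1\dots a_m}=\frac1{(N-m)!}\,
\epsilon_{a_1\dots a_mb_1\dots b_{N-m}}D_{b_1}\cdots D_{b_{N-m}}W .
\end{equation}
If $c$ differs from $a_1,\dots,a_m$, then, with no sum over $c$,
\begin{equation}
D_cW_{a_1\dots a_mc}=W_{a_1\dots a_m},\qquad
D_cW_{a_1\dots a_m}=\partial W_{a_1\dots a_mc}.\label{ladder}
\end{equation}
We put $w=D_1\cdots D_NW$, which is the case $m=0$, and
$r=(\sum_{a<b}W_{ab}^2)^{1/2}$. The two phase spaces are
\begin{equation}
{\cal M}_0:\quad W_aW=0,\quad w>0;\qquad\qquad
{\cal M}_2:\quad W_{abc}W=0,\quad r>0.\label{constraint}
\end{equation}
These conditions are manifestly supersymmetric. The quadratic constraint is
empty for ${\cal M}_0$ when $N\leq1$ and for ${\cal M}_2$ when $N\leq3$, since
the square of a fermionic superfield vanishes.

The algebra $K(1|N)$ has the bracket
$[f,g]=fg_x-f_xg+\frac12(D_af)(D_ag)$ on bosonic superfields. Integration by
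parts gives its Lie-Poisson operator,
\begin{equation}
\int dz\,W[f,g]=-\int dz\,({\cal D}f)\,g,\qquad
{\cal D}f=fW_x+\Bigl(2-\frac N2\Bigr)f_xW+\frac12(D_af)(D_aW).\label{D}
\end{equation}
For $N=0,1$ this is the second Hamiltonian structure of section 2. The
superconformal transformations are $\delta_fW=-{\cal D}f$. Polynomials $f$ of
degree at most two in $(x,\theta)$ generate $osp(N|2)$. In particular,
$f=2\varepsilon\theta_a$ gives the supersymmetry
$\delta W=\varepsilon(\partial_{\theta_a}-\theta_a\partial)W$.

We will prove the following. {\em Let $k=0$ or $2$, and let $N\geq k$ be
arbitrary. There are flows $\partial_{t_n}$, $n=1,2,\dots$, on ${\cal M}_k$
with these properties.}
\begin{enumerate}
\item {\em They are local and commute with each other. They are invariant
under $O(N)$ and $osp(N|2)$, hence under $N$ supersymmetries. For $N>k$ they
are linearly independent.}
\item {\em They have the Lax representation (\ref{lax}) below.}
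\item {\em They are Hamiltonian, $W_{t_n}={\cal D}\,(\delta H_n/\delta W)$,
where the $H_n$ are local conserved charges in involution.}
\item {\em For $k=0$, with $\sigma_a=w^{-1}(\partial W_a)$, the first flow is}
\begin{equation}
W_{t_1}=\frac12\left(\partial^3+3\partial^2D_a\sigma_a
+3\partial D_aD_b\sigma_b\sigma_a
+D_aD_bD_c\sigma_c\sigma_b\sigma_a\right)w^{-3/2}W,\label{first0}
\end{equation}
{\em where the derivatives act on everything to their right. For $k=2$ it is}
\begin{equation}
W_{t_1}=-\frac12\sum_{a<b}\partial D_aD_b\left(\frac{W_{ab}W}{r^3}\right)
-\frac12\sum_{a<b<c}D_aD_bD_c\left(\frac{(\partial W_{abc})W}{r^3}\right).
\label{first2}
\end{equation}
\item {\em Setting $W=\theta_NW'$, with $W'$ independent of $\theta_N$,
reduces the hierarchy for $N$ to that for $N-1$. For $k=0$ and $N=0,1$ the
first flow is (\ref{hd}) or (\ref{shd1}), up to a scaling of time. For $k=N=2$
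and $W>0$ the hierarchy is (\ref{shd2}).}
\end{enumerate}

We begin by solving the constraint. We claim that, locally and after
relabeling the $\theta_a$, the elements of ${\cal M}_k$ are exactly
\begin{equation}
W=(\theta_N-\Theta_N)\cdots(\theta_{k+1}-\Theta_{k+1})\,V.\label{solution}
\end{equation}
Here $V$ is a bosonic and the $\Theta_a$ are fermionic functions of
$(x,\theta_1,\dots,\theta_k)$. They are arbitrary, except that $V>0$ for $k=0$
and $V$ has a nonzero body for $k=2$.

Let $\Sigma$ be the submanifold $\theta_a=\Theta_a$, $a>k$. If $W$ has the
form (\ref{solution}), then any function vanishing on $\Sigma$ annihilates
$W$. Moreover,
\begin{equation}
\mbox{fewer than $N-k$ derivatives applied to $W$ give zero on $\Sigma$.}
\label{vanish}
\end{equation}
This implies the constraint. The body of $W_{1\dots k}$ (that is, of $w$ when
$k=0$) equals that of $V$, which gives the inequality.

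Conversely, let $W\in{\cal M}_k$, and relabel so that $W_{1\dots k}$ has a
nonzero body. Put $\phi_c=W_{1\dots kc}$ for $c>k$. By (\ref{ladder}), the
matrix $D_b\phi_c$, $b,c>k$, is $W_{1\dots k}\delta_{bc}$ plus an
antisymmetric matrix. Its body is real, so it is invertible. Hence the
$\phi_c$ can replace $\theta_{k+1},\dots,\theta_N$ as coordinates, and
$\phi_c=0$ defines a graph $\Sigma$. The equations $\phi_cW=0$ say that $W$ is
divisible by each of these odd coordinates, which is (\ref{solution}). Note
that $V$ and $V(\theta_a-\Theta_a)$ are, up to sign, $\theta$-derivatives of
$W$. Thus $V$ and $\Theta_a$ are local in $W$.

\section{The Reciprocal Transformation:}

Consider vectors $v=(p,q,\chi_1,\dots,\chi_N)$, with $p,q$ bosonic and
$\chi_a$ fermionic, and the skew form
\[
\langle v,v'\rangle=pq'-qp'+\chi_a\chi'_a .
\]
For $p>0$ we write $v=p\,(1,x,\theta)$. Then
$\langle v,\delta v\rangle=p^2\alpha$, where
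$\alpha=\delta x+\theta_a\delta\theta_a$ is the contact form of superspace.

A bosonic superfield $f$ defines the function $\hat f(v)=p^2f(x,\theta)$,
homogeneous of degree two. We denote its derivative along $u$ by
$\hat f'(v)u$, and define the vector field $f^\sharp$ by
\begin{equation}
\hat f'(v)u=2\langle u,f^\sharp(v)\rangle .\label{sharp}
\end{equation}
Euler's identity gives $\langle v,f^\sharp\rangle=\hat f$, from which it
follows that $\delta_fv=f^\sharp(v)$ preserves the one-form
$\langle v,\delta v\rangle$. In components,
\[
\delta_fp=-\tfrac12pf_x,\qquad \delta_f\theta_a=\tfrac12D_af,\qquad
\delta_fx+\theta_a\delta_f\theta_a=f,
\]
so that $\delta_f\hat g=\widehat{[f,g]}$. If $f$ is a polynomial of degree at
most two, then $\hat f$ is a quadratic form, and $\delta_f$ is a linear
transformation preserving $\langle\,,\rangle$.

Now take a second superspace $\zeta=(y,\eta_1,\dots,\eta_k)$, with
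$\nabla_j=\partial_{\eta_j}+\eta_j\partial_y$ and $d\zeta=dy\,d^k\eta$. Let
${\cal C}$ be the set of maps $v(\zeta)$, with $p>0$, that pull
$\langle v,\delta v\rangle$ back to $\delta y+\eta_j\delta\eta_j$. Explicitly,
\begin{equation}
\kappa_0\equiv\langle v,v_y\rangle=1,\qquad
\kappa_j\equiv p\nabla_jq-q\nabla_jp-\chi_a\nabla_j\chi_a=0.\label{C}
\end{equation}
On functions of $z$ the chain rule then reads
\begin{equation}
\partial_y=p^{-2}(\partial+\xi_aD_a),\qquad \nabla_j=p^{-1}e_{ja}D_a,
\label{chain}
\end{equation}
where $\xi_a=p^2\partial_y\theta_a$ and $e_{ja}=p\nabla_j\theta_a$. Comparing
the coefficients of $\partial$ in
$\{\nabla_j,\nabla_l\}=2\delta_{jl}\partial_y$, we find
$e_{ja}e_{la}=\delta_{jl}$. Hence $\zeta\mapsto z$ is locally an embedding,
and after relabeling its image $\Sigma$ is a graph over
$(x,\theta_1,\dots,\theta_k)$.

We define $W$ by requiring, for all test functions $f$,
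\begin{equation}
\int dz\,Wf=\int d\zeta\,\hat f(v).\label{moment}
\end{equation}
This gives (\ref{solution}), with $V$ equal to $p^2$ divided by the Berezinian
of $\zeta\mapsto(x,\theta_1,\dots,\theta_k)$. The variation $\delta_fv$ is
tangent to ${\cal C}$, and by (\ref{D}) it induces $\delta_fW=-{\cal D}f$.

On $\Sigma$ we have
\begin{equation}
w=p^4\quad(k=0),\qquad\qquad
W_{ab}=p^2n_{ab},\quad r=p^2\quad(k=2),\label{values}
\end{equation}
where $n_{ab}=e_{1a}e_{2b}-e_{2a}e_{1b}$. To check this at a given point, move
the point to $z=0$, $\zeta=0$ by supertranslations, and make
$e_{ja}=\delta_{ja}$ there by an $O(N)$ transformation. At that point
$\partial_yx=p^{-2}$, $\partial_{\eta_j}x=0$ and
$\partial_{\eta_j}\theta_a=p^{-1}\delta_{ja}$. So the Berezinian is $p^{k-2}$
and $V=p^{4-k}$. Also $D_b(\theta_a-\Theta_a)=\delta_{ab}$ there, for $a>k$
and all $b$. Thus $W_{1\dots k}=V$, and the other independent components with
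$k$ indices vanish. This is (\ref{values}).

Every $W\in{\cal M}_k$ arises locally in this way. Given $W$, define $p$ on
$\Sigma$ as $w^{1/4}$ or $r^{1/2}$, and put $\beta=p^2\alpha|_\Sigma$. For
$k=0$ we simply integrate $\beta=\delta y$. For $k=2$ the kernel of $\beta$
lies in the span of the $D_a$, so the form
$\frac12\beta(\{\cdot,\cdot\})$ on it is positive definite and $\beta$ is a
contact form. Its exterior derivative descends to a definite symplectic form
on the $(0|2)$-dimensional quotient by the Reeb field. By the super Darboux
theorem \cite{kostant}, there are coordinates $\eta_j$ on the quotient for
which $\beta-\eta_j\delta\eta_j$ is closed, and we write this form as
$\delta y$. Then $v=p\,(1,x,\theta)$ belongs to ${\cal C}$. The superfield
that it defines has the same $\Sigma$ as $W$, and by (\ref{values}) the same
$w$ or $r$ on $\Sigma$. It therefore equals $W$, after the change
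$\eta_2\to-\eta_2$ if necessary.

The coordinates $\zeta$ are nonlocal in $W$, but {\em every differential
polynomial in $v$ that is invariant under constant rotations of
$(\nabla_1,\nabla_2)$ is local in $W$}. The components of $v$ are local by
(\ref{values}). For $k=0$ so is $\partial_y$, which is dual to $\beta$, and
there is nothing more to prove.

For $k=2$, the Gram-Schmidt process gives an orthonormal frame $E_1,E_2$ of
the kernel of $\beta$, with local coefficients and with the orientation of
$\nabla_1,\nabla_2$. Put $\nabla=\nabla_1+i\nabla_2$ and $E=E_1+iE_2$. Then
$\nabla=e^{i\varphi}E$ for some function $\varphi$, and $\nabla^2=0$ becomes
\[
i(E\varphi)E+E^2=0 .
\]
Thus $E\varphi$ is local, and in the same way so is $\bar E\varphi$. By
induction, a word in $\nabla,\bar\nabla$ applied to a local function gives
$e^{im\varphi}$ times a local function, where $m$ is the number of $\nabla$'s
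minus the number of $\bar\nabla$'s. In an invariant polynomial these phases
cancel. The result also does not depend on the choice of $\zeta$.

Two consequences will be used. If $h$ is an invariant differential polynomial,
then $\int d\zeta\,h=\int dz\,Wp^{-2}h$ is a local functional of $W$. If $v_t$
is an invariant differential polynomial tangent to ${\cal C}$, then
\begin{equation}
\partial_t\int dz\,Wf=\int d\zeta\,\hat f'(v)v_t=\int dz\,Wp^{-2}\hat f'(v)v_t .
\label{descend}
\end{equation}
The last integrand is linear in $f,f_x,D_af$ with local coefficients, so an
integration by parts gives a local flow on ${\cal M}_k$. Commuting flows of
$v$ give commuting flows of $W$.

\section{The Lax Description and the Hamiltonian Structure:}

We use formal pseudodifferential operators in $\zeta$, assigning order $1$ to
$\partial_y$ and order $\frac12$ to $\nabla_j$. The symbol $O(s)$ denotes
terms of order at most $s$. Let $Q_+$ be the differential part of $Q$, let
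$Q_-=Q-Q_+$, and put
\[
\Gamma=\partial_y^{-1}\quad(k=0),\qquad\qquad
\Gamma=\nabla_1\nabla_2\partial_y^{-1}\quad(k=2).
\]
The leading term of $Q_-$ is $(\Res Q)\Gamma$, and the usual trace
$\Tr Q=\int d\zeta\,\Res Q$ vanishes on commutators. Taking adjoints and
multiplying by functions preserve the splitting $Q=Q_++Q_-$. Also
$\Gamma^*=-\Gamma$.

For $k=2$ we have $\nabla_1\Gamma=\nabla_2$, $\nabla_2\Gamma=-\nabla_1$ and
$\Gamma^2=-1$. So, for both values of $k$, a differential operator without
constant term remains differential when multiplied on the right by $\Gamma$.
For an even operator $M$ with $B=M_+$, and for functions $a,b$, this gives
\begin{equation}
(Ba\Gamma b)_-=B(a)\Gamma b,\qquad (a\Gamma bB)_-=a\Gamma B^*(b),\qquad
\Res(Ma\Gamma b)=B(a)\,b.\label{rules}
\end{equation}
The second identity is the adjoint of the first. In the third we have used
that $M_-a\Gamma b$ has no residue.

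Our basic object is the self-adjoint, $OSp(N|2)$ invariant operator
\begin{equation}
K=p\,\Gamma q-q\,\Gamma p+\chi_a\Gamma\chi_a .\label{K}
\end{equation}
For arbitrary $v$, the Leibniz rule gives
\begin{equation}
\begin{aligned}
K&=-\kappa_0\partial_y^{-2}+O(-3) &&(k=0),\\
K&=\left[\kappa_1\nabla_2-\kappa_2\nabla_1
+\tfrac12(\nabla_1\kappa_2)-\tfrac12(\nabla_2\kappa_1)\right]\partial_y^{-1}
-\kappa_0\Gamma\partial_y^{-1}+O(-\tfrac32) &&(k=2).
\end{aligned}\label{expand}
\end{equation}
Thus the conditions (\ref{C}) say exactly that the leading term of $K$ is
$-\Gamma\partial_y^{-1}$. On ${\cal C}$ we can therefore define $L=K^{-1}$.
Self-adjointness removes its subleading term, so
\begin{equation}
L=-\partial_y^2+O(0)\quad(k=0),\qquad\qquad
L=\nabla_1\nabla_2+O(0)\quad(k=2).\label{Llead}
\end{equation}
Solving order by order, we find a unique $R=\partial_y+\cdots$ with $R^2=-L$
for $k=0$ and $R^2=-L^2$ for $k=2$. By uniqueness, $R$ commutes with $L$ and
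$R^*=-R$. We define the hierarchy by
\begin{equation}
v_{t_n}=B_nv,\qquad B_n=(M_n)_+,\qquad M_n=RL^n.\label{flows}
\end{equation}
The $B_n$ are skew-adjoint and rotation invariant, and their coefficients are
differential polynomials in $v$.

We must first show that (\ref{flows}) is tangent to ${\cal C}$. From
(\ref{rules}) and $B_n^*=-B_n$, the variation $B_nv$ changes $K$ by
$[B_n,K]_-$. Since $M_n$ commutes with $K$,
\[
[B_n,K]=-[(M_n)_-,K].
\]
For $k=0$ the right hand side is $O(-4)$. For $k=2$ the leading terms
$(\Res M_n)\Gamma$ and $-\Gamma\partial_y^{-1}$ commute to leading order, so
it is $O(-\frac32)$. In both cases it has no differential part, and it does
not affect the coefficients displayed in (\ref{expand}). Hence the conditions
(\ref{C}) are preserved and $K_{t_n}=[B_n,K]$. Inverting, we obtain
\begin{equation}
\frac{\partial L}{\partial t_n}=\left[(RL^n)_+,L\right],\label{lax}
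\end{equation}
where the time derivative is taken at fixed $\zeta$. The same equation holds
for $R$, because $XR+RX=\partial_{t_n}(R^2)$ determines $X$ uniquely. It then
holds for every $M_m$.

It follows that
\[
[\partial_{t_m},\partial_{t_n}]v
=\left(\partial_{t_m}B_n-\partial_{t_n}B_m-[B_m,B_n]\right)v
=-\left[(M_m)_-,(M_n)_-\right]_+v=0 .
\]
In the last step for $k=2$, the leading terms are again multiples of $\Gamma$,
so the commutator is $O(-\frac12)$. By section 4 we now have local commuting
flows on ${\cal M}_k$. They commute with $O(N)$ and $osp(N|2)$, since these
act linearly on $v$ and leave $K$ unchanged.

The condition $\chi_N=0$ is preserved by (\ref{flows}), and it means
$W=\theta_NW'$. This is the reduction in property 5. The fields $\chi_a$ with
$a>k$ enter $K$ and (\ref{C}) quadratically. Linearizing about $V=1$,
$\Theta_a=0$, we therefore get
\[
\Theta_{a,t_n}=(-1)^n\partial^{2n+1}\Theta_a\quad(k=0),\qquad\qquad
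\Theta_{a,t_n}=\partial(D_1D_2)^n\Theta_a\quad(k=2).
\]
So the flows are independent for $N>k$. This proves properties 1 and 2.

The conserved charges are
\begin{equation}
H_n=-\frac1{\nu_n}\Tr\left(RL^{n-1}\right),\qquad
\nu_n=n-\tfrac12\quad(k=0),\qquad \nu_n=n\quad(k=2).
\end{equation}
They are conserved by (\ref{lax}), and they are local functionals of $W$ by
section 4. Let $\delta v$ be tangent to ${\cal C}$. Using
$\Tr(\delta R\,L^{n-1})=\frac12\Tr(\delta(R^2)R^{-1}L^{n-1})$, we find
$\delta H_n=-\Tr(RL^{n-2}\delta L)$. Since $\delta L=-L\,\delta K\,L$, the
last identity in (\ref{rules}) gives
\begin{equation}
\delta H_n=\Tr(M_n\delta K)
=\int d\zeta\left(\langle B_n\delta v,v\rangle+\langle B_nv,\delta v\rangle\right)
=2\int d\zeta\,\langle v_{t_n},\delta v\rangle .
\end{equation}
For $\delta v=f^\sharp(v)$, equations (\ref{sharp}) and (\ref{descend}) turn
this into
\[
\delta_fH_n=\partial_{t_n}\int dz\,Wf .
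\]
Extend $H_n$ off ${\cal M}_k$ as a local functional, for instance by
expressing $V$ and $\Theta_a$ through $W$, and define $F_n=\delta H_n/\delta W$
by $\delta H_n=\int dz\,\delta W\,F_n$. By (\ref{D}) and the antisymmetry of
the bracket,
\[
\delta_fH_n=-\int dz\,({\cal D}f)F_n=\int dz\,({\cal D}F_n)f .
\]
As $f$ is arbitrary, $W_{t_n}={\cal D}F_n$ on ${\cal M}_k$, whichever
extension was chosen. Finally,
$\int dz\,({\cal D}F_n)F_m=\partial_{t_n}H_m=0$, so the charges are in
involution. This proves property 3.

\section{The First Flows:}

Put $P=-\partial_y^3$ for $k=0$ and $P=\nabla_1\nabla_2\partial_y$ for $k=2$.
Then $P^*=-P$, and (\ref{Llead}) gives $RL=P+O(1)$. The difference $B_1-P$ is
skew-adjoint, which excludes a term in $\nabla_1\nabla_2$. It is therefore of
the form $Y+b$, where $Y$ is a vector field and $2b=-Y^*(1)$. Such an operator
contributes $\int d\zeta\,(Y\hat f+2b\hat f)=0$ to (\ref{descend}). Hence
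\begin{equation}
\partial_{t_1}\int dz\,Wf=\int d\zeta\,\hat f'(v)Pv
=-\int d\zeta\,\delta_fh,\qquad h=\langle v,Pv\rangle .\label{weak}
\end{equation}

We compute $\delta_fh$ at a point $\zeta_0$, with $v_0=v(\zeta_0)$. Let $f_0$
be the second order Taylor polynomial of $f$ at $z(\zeta_0)$, and put
$g=f-f_0$. Since $h$ is $osp(N|2)$ invariant, $\delta_fh=\delta_gh$. The
function $\hat g$ has a zero of third order at $v_0$, and it is homogeneous of
degree two. Therefore
\[
2\langle v_0,g^\sharp(v)\rangle=\hat g'(v)v-\hat g'(v)(v-v_0)
=2\hat g(v)-3\hat g(v)+\cdots,
\]
where the dots are of fourth order in $v-v_0$. Now $P$ is a product of three
derivations and $g^\sharp(v_0)=0$. So at $\zeta_0$
\[
\delta_fh=P\langle v_0,g^\sharp(v)\rangle=-\tfrac12P\hat g=-\tfrac12p^2Pg .
\]
Only terms with three derivatives on $g$ survive in $Pg$. We may thus use
(\ref{chain}) with frozen coefficients, and keep only the operators
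$\partial^3$, $\partial^2D_a$, $\partial D_aD_b$ and $D_aD_bD_c$ with distinct
indices. These operators annihilate $f_0$, so $g$ can be replaced by $f$.

For $k=0$, this turns (\ref{weak}) into
\[
\partial_{t_1}\int dz\,Wf=-\frac12\int dz\,Wp^{-6}
\left(\partial^3+3\xi_aD_a\partial^2+3\xi_b\xi_aD_aD_b\partial
+\xi_c\xi_b\xi_aD_aD_bD_c\right)f .
\]
The function $W_a$ vanishes on $\Sigma$, and so does its derivative
$(\partial+\xi_bD_b)W_a$ along $\Sigma$. By (\ref{ladder}) and (\ref{vanish}),
$D_bW_a=w\,\delta_{ab}$ on $\Sigma$. Hence $\xi_a=-\sigma_a$ there, and
$p^{-6}=w^{-3/2}$ by (\ref{values}). Equality on $\Sigma$ is enough, because
these functions multiply $W$. We integrate by parts, using
$(\xi D_a)^*=D_a\xi$ for fermionic $\xi$ and $(D_aD_b)^*=D_aD_b$ for $a\neq b$.
The result is (\ref{first0}).

For $k=2$ we obtain in the same way
\begin{equation}
\partial_{t_1}\int dz\,Wf=\frac12\int dz\,Wp^{-4}\Bigl[
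\sum_{a<b}n_{ab}\,\partial D_aD_b
+\sum_{a<b<c}(\xi_an_{bc}+\xi_bn_{ca}+\xi_cn_{ab})D_aD_bD_c\Bigr]f .
\label{weak2}
\end{equation}
This time we differentiate $W_{abc}$ along $\Sigma$. By (\ref{ladder}) and
(\ref{vanish}),
\[
\partial W_{abc}=-(\xi_aW_{bc}+\xi_bW_{ca}+\xi_cW_{ab})\qquad\mbox{on }\Sigma .
\]
We substitute this and (\ref{values}) into (\ref{weak2}) and integrate by
parts. This gives (\ref{first2}), and proves property 4.

\section{The $N=1,2,3$ Equations and the Bosonic Limit:}

To compare with section 2, we write the Lax equation in the coordinates
$(x,\theta_1,\dots,\theta_k)$ on $\Sigma$. Let $\partial'_{t_n}$ be the time
derivative with these coordinates fixed. It differs from $\partial_{t_n}$ by a
vector field. Put $\widetilde L=p^{-1}Lp$ and $\widetilde R=p^{-1}Rp$, and
define $\widetilde B_n$ by
\[
\partial'_{t_n}-\widetilde B_n=p^{-1}(\partial_{t_n}-B_n)\,p .
\]
This operator commutes with $\widetilde L$, and by (\ref{flows}) it
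annihilates the components of $v/p$. Therefore
\begin{equation}
\partial'_{t_n}\widetilde L=[\widetilde B_n,\widetilde L],\qquad
\partial'_{t_n}\Theta_a=\widetilde B_n\Theta_a,\label{laxx}
\end{equation}
and $\widetilde B_n$ annihilates $1,x,\theta_1,\dots,\theta_k$. The last
property fixes the vector field and the function by which $\widetilde B_n$
differs from $p^{-1}B_np$. For $k=0$, and also for $k=N=2$, it gives
$\widetilde B_n=(\widetilde R\widetilde L^n)_{\geq2}$.

For $k=0$ we have $\Gamma=\partial^{-1}y_x$ and $V=p^2y_x$. Then (\ref{K})
gives
\begin{equation}
\widetilde L=-V^{-1}\left(\partial^{-2}-\Theta_a\partial^{-1}\Theta_a\right)^{-1}.
\label{lax0}
\end{equation}
For $N=0$ this is minus the HD Lax operator, and (\ref{first0}) reads
$w_{t_1}=\frac12(w^{-1/2})_{xxx}$. For $N=1$ we have $w=DW$,
$\sigma_1=W_x/w$ and $D(w^{-3/2}W)=w^{-1/2}+\frac32WW_xw^{-5/2}$. So
(\ref{first0}) becomes
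\[
W_{t_1}=\tfrac14D\partial^2\left(2w^{-1/2}-3WW_xw^{-5/2}\right),
\]
which is (\ref{shd1}) with $t_1=4t$. With $W=\psi+\theta V$ and
$\Theta=-\psi/V$, equations (\ref{laxx}) and (\ref{lax0}) give a component
Lax description of (\ref{shd1}) by fractional powers.

For $k=N=2$ and $W>0$, the matrix $e_{ja}$ is a rotation. The operator
$\Gamma'=D_1D_2\partial^{-1}$ satisfies $D_1\Gamma'=D_2$ and
$D_2\Gamma'=-D_1$. Hence $\nabla_1\Gamma'=\nabla_2$ by (\ref{chain}), and
$\Gamma'=\Gamma$. (This invariance is known; see \cite{tpl}.) Since $p^2=W$,
\[
p^{-1}Kp=\left(\Gamma x-x\Gamma+\theta_a\Gamma\theta_a\right)W
=-D_1D_2\partial^{-2}W .
\]
Thus $\widetilde L=W^{-1}D_1D_2$, and (\ref{laxx}) is the hierarchy
(\ref{shd2}). This completes the proof of property 5.

For $k=2$ and $N=3$, the fermionic superfield $W$ is unconstrained. Here
$W_{123}=W$, $W_{ab}=\epsilon_{abc}D_cW$ and $r^2=(D_aW)(D_aW)$. We have
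$\partial D_aD_b=D_1D_2D_3D_c$ for cyclic $(a,b,c)$. Also
$(D_cW)(D_cr)=rW_x$, which implies $D_c(r^{-3}(D_cW)W)=r^{-1}$. Equation
(\ref{first2}) then takes the form
\begin{equation}
W_{t_1}=-\frac12D_1D_2D_3\left(\frac1r-\frac{WW_x}{r^3}\right).\label{shd3}
\end{equation}

This $O(3)$ invariant equation is bi-Hamiltonian. Let $G$ be a function of the
vector $u_a=D_aW$. The variational derivative of $\int dz\,WG$ is
\[
G+D_a\Bigl(W\frac{\partial G}{\partial u_a}\Bigr)
=G+u_a\frac{\partial G}{\partial u_a}-WW_x\,\Delta G,
\]
where $\Delta$ is the Laplacian in $u$. On the open set $r+u_3>0$, which
involves no loss of generality by $O(3)$ invariance, we take
\[
G=\frac1r\log\frac{r^3}{(r+u_3)^2}=\frac{\log r-2\log(1+u_3/r)}{r}.
\]
Then $G+u_a\,\partial G/\partial u_a=r^{-1}$. Moreover,
$\Delta(r^{-1}\log r)=-r^{-3}$, and the spherical Laplacian of
$\log(1+u_3/r)$ is $-1$, so $\Delta G=r^{-3}$. With
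$H_0=-\frac12\int dz\,WG$ we conclude that
\begin{equation}
W_{t_1}=D_1D_2D_3\,\frac{\delta H_0}{\delta W}
={\cal D}\,\frac{\delta H_1}{\delta W}.
\end{equation}
The two structures are compatible, because ${\cal D}+cD_1D_2D_3$ is the $N=3$
superconformal algebra with central term \cite{n3}.

We finally compute the bosonic limit of (\ref{first2}) for all $N$. The
surviving components are $T=w|_{\theta=0}$ and the antisymmetric matrix
$J_{ab}=W_{ab}|_{\theta=0}$, which has rank two. For
$f=\phi(x)+\sum_{a<b}\theta_b\theta_a\phi_{ab}(x)$ we have
\[
\int dz\,Wf=\int dx\,\Bigl(T\phi+\sum_{a<b}J_{ab}\phi_{ab}\Bigr).
\]
In this limit $(p,q)=U(y)+\eta_2\eta_1U_1(y)$ and $\chi_a=\eta_je_{ja}(y)$.
The conditions (\ref{C}) say that $e_1,e_2$ are orthonormal, that
$\langle U,U_y\rangle=1$, and that $U_1=\gamma U$ with
$\gamma=e_1\cdot e_{2,y}$. Writing $r$ for its value at $\theta=0$, we get from
(\ref{moment})
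\[
dy=r\,dx,\qquad J=rn,\qquad T=2\gamma r^2,\qquad
n=e_1\wedge e_2=e_1e_2^T-e_2e_1^T .
\]

For $f=\phi(x)$, equation (\ref{weak2}) has the right hand side
$-\frac12\int dx\,r^{-1}\phi_{xxx}$. For the other test functions we use
(\ref{weak}). The variation $Pv$ has the components
$\delta U=(\gamma U)_y$, $\delta e_1=e_{2,yy}$ and $\delta e_2=-e_{1,yy}$.
Thus $\delta x=\gamma/r$ and $\delta n=-(e_j\wedge e_{j,y})_y$, so that
\[
J_{t_1}=r\,\delta n-(\gamma n)_x=-(e_j\wedge e_{j,y}+\gamma n)_x .
\]
Splitting $e_{j,y}$ into parts tangent and normal to the plane of $e_1,e_2$
gives $e_j\wedge e_{j,y}=-2\gamma n-[n,n_y]$. The bosonic limit is therefore
\begin{equation}
T_{t_1}=\frac12\left(\frac1r\right)_{xxx},\qquad
J_{t_1}=\left(\frac{\frac12TJ+[J,J_x]}{r^3}\right)_x,\qquad
r^2=-\frac12\operatorname{tr}J^2 .\label{bosonic}
\end{equation}
This system has $2N-2$ independent components, and it is triangular. The pair
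$(r,T)$ obeys the bosonic limit of the $N=2$ flow, with
$r_{t_1}=(T/2r^2)_x$. In the variable defined by $dy=r\,dx+\gamma\,dt_1$, the
direction $n$ obeys $n_{t_1}=[n,n_{yy}]$. This is the Heisenberg ferromagnet
on the Grassmannian of oriented planes in $\mathbb R^N$ \cite{fk}. Each
further supersymmetry thus brings two more bosonic fields with nonlinear
dynamics.

\section{Conclusions:}

We have shown that integrable $N$-extended supersymmetric HD hierarchies exist
for every $N$. The two families extend the bi-Hamiltonian $N=1$ equation and
the coupled $N=2$ hierarchy of \cite{bdp}. They are local, $O(N)$ invariant
and Hamiltonian on the centerless algebra $K(1|N)$, and they have a Lax
representation with infinitely many charges in involution. For $N=3$ the
second family gives the unconstrained bi-Hamiltonian equation (\ref{shd3}).

For $N\geq k+2$ our proofs use the constraint (\ref{constraint}), and we make
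no claim of integrability without it. All $N$ supersymmetries act linearly on
$W$, but $N-k$ of them act nonlinearly on the independent fields $V,\Theta_a$
and are broken by the vacuum $V=1$, $\Theta_a=0$. We have not constructed a
second Hamiltonian structure for general $N$. That problem remains open, as
does the extension to all $N$ of the other $N=1$ and $N=2$ hierarchies of
\cite{bdp,tpl}.

\end{document}
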